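\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cocat}{cocat}
\DeclareMathOperator{\scocat}{symcocat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\newcommand{\holim}{\varprojlim}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}_*}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TW}{\mathrm{TW}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Symmetric cocategory is not bounded by inductive cocategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
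Let $X$ be a simply connected finite complex. We show that if Hopkins's
symmetric cocategory of $X$ is finite, then the kernel of the rational Hurewicz
map of $X$ is central and lies in odd degrees. It follows that a closed manifold
can have cocategory three in the sense of Ganea and infinite symmetric
cocategory. The proof is by obstruction theory for the diagram of spheres that
corepresents a fiber of partial totalizations. We also describe the symmetric
cocategory of a rational space through its Quillen models, and show that the two
invariants differ by arbitrarily large amounts even rationally.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a pointed space. Up to retracts, the Lusternik--Schnirelmann category
of $X$ can be measured in two ways: by building $X$ through successive
cofibrations, or by covering $X$ with contractible sets. The two measurements
agree. Each of them has an Eckmann--Hilton dual.

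The dual of the first is Ganea's \emph{inductive cocategory} \cite{Ganea}. One
sets $\cocat X=0$ if $X$ is contractible, and $\cocat X\le n+1$ if $X$ is a
retract of the fiber of a map $E\to B$ with $\cocat E\le n$. Here and below,
retracts, fibers and limits are taken in the $\infty$-category $\Sp$ of pointed
spaces.

The dual of the second is due to Hopkins \cite{Hopkins}. Let $\PP[m]$ be the
poset of nonempty subsets of $[m]=\{0,\dots,m\}$, and call a diagram
$F\colon\PP[m]\to\Sp$ \emph{reduced} if its values on singletons are
contractible. The \emph{symmetric cocategory} $\scocat X$ is the least $m$ for
which $X$ is a retract of the limit of such a diagram, and it is infinite if
there is no such $m$. Equivalently, it is the least $m$ for which the map
\[ X\longrightarrow \Tot_m\bigl(X*[\bullet]\bigr) \]
has a retraction, where $*$ denotes the join.

Hopkins proved that
\begin{equation}\label{inequality} \cocat X\le \scocat X. \end{equation}
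Either side is at most one precisely when $X$ is a retract of a loop space, and
both sides bound the length of a nonzero Whitehead product. The problem raised
by \cite{Hopkins} is whether \eqref{inequality} is an equality, as its dual is.
To our knowledge it has remained open; see \cite{Hovey, Eldred, Theriault} for
accounts of the competing definitions of cocategory.

Our main result is that equality fails, and that no function of $\cocat X$ bounds
$\scocat X$.

\begin{theorem}\label{main}
For every $n\ge 3$ there is a closed, simply connected smooth manifold $M_n$ with
\[ \cocat M_n=n,\qquad \scocat M_n=\infty. \]
\end{theorem}

The manifolds $M_n$ are iterated principal bundles over $S^3\times S^3$. Their
symmetric cocategory is infinite because finite symmetric cocategory is a strong
restriction on a finite complex.

\begin{theorem}\label{finite}
Let $X$ be a simply connected finite complex, and let $\mathfrak{k}$ be the kernel
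of the Hurewicz map $\pi_*X\otimes\Q\to H_*(X;\Q)$.
\begin{enumerate}
\item If $\scocat X<\infty$, then $\mathfrak{k}$ lies in odd degrees and
$[\pi_*X\otimes\Q,\mathfrak{k}]=0$. In particular, all rational triple Whitehead
products vanish.
\item If $\scocat X\le 3$, then $\mathfrak{k}=0$, so that $X$ is rationally a
product of odd spheres.
\end{enumerate}
\end{theorem}

For instance, $S^2$ is the fiber of $BS^1\to BS^3$. It has $\cocat S^2=2$, while
$\scocat S^2\ge 4$.

The method comes from Mathew and Stojanoska \cite{MS}. They observe that the
fiber of a map between partial totalizations is corepresented by a diagram $T$ of
wedges of spheres on a finite poset, and they desuspend $T$ by playing the
dimension of the poset against the Freudenthal theorem. We run the same kind of
obstruction theory on the same diagram, with the $(p-1)$st Goodwillie
approximation to the identity in place of suspension. The outcome is that
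smashing with $T$ annihilates certain unstable $p$-torsion classes on spheres,
over posets whose dimension may grow linearly with $p$. In a finite complex of
finite cocategory these classes are present for almost all $p$, and no single
poset can accommodate them all.

The difference between the two invariants is not only a matter of torsion.

\begin{theorem}\label{rational}
\begin{enumerate}
\item A simply connected rational space has $\scocat\le m$ if and only if it is a
retract of a space with a Quillen model that is nilpotent of class at most $m$.
\item For every $n\ge 2$ there is a simply connected rational space $X_n$ with
$\cocat X_n=n$ and $\scocat X_n\ge 2n-1$.
\end{enumerate}
\end{theorem}

We do not know whether a space of inductive cocategory two can have infinite
symmetric cocategory. Nor do we know whether an infinite gap can occur at a
single prime, since the proof of Theorem~\ref{main} uses infinitely many.

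The condition in Theorem~\ref{rational}(1) is the one by which Sba\"i \cite{Sbai}
defines a rational cocategory. That part of the theorem is dual to results of
F\'elix--Halperin \cite{FH} and Cornea \cite{Cornea}. The link between symmetric
cocategory and Goodwillie calculus is due to Eldred \cite{Eldred}. A restriction
on finite complexes in the spirit of Theorem~\ref{finite}, for the stronger
condition of Biedermann--Dwyer nilpotence, is the torus theorem of
Costoya--Scherer--Viruel \cite{CSV}.

\section{Reduced diagrams}\label{sec:reduced}

We begin with the filtration on the limit of an arbitrary diagram
$F\colon\PP[m]\to\Sp$. For $r\ge 1$, let $L_rF$ be the limit of $F$ over the
subsets of cardinality at most $r$. We write $LF$ for the limit of $F$, so that
$L_rF=LF$ when $r\ge m+1$.

\begin{definition}
A class $w\in\pi_d(LF)$ has \textbf{filtration $\ge r$} if its image in
$\pi_d(L_rF)$ is zero.
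\end{definition}

We recall from \cite[\S\S 2, 4]{MS} how this filtration is corepresented. For
$U\in\PP[m]$, let $\Delta^U$ be the simplex with vertex set $U$, and let
$\Delta^U_{\le r}$ be the union of its faces with at most $r$ vertices. These form
diagrams $\Delta$ and $\Delta_{\le r}$ on $\PP[m]$. Writing $\Hom$ for the
mapping space of pointed diagrams, we have
\[ LF\simeq\Hom(\Delta_+,F),\qquad L_rF\simeq\Hom((\Delta_{\le r})_+,F). \]
Thus, if $T_r=\Delta/\Delta_{\le r}$, there is a fiber sequence
\begin{equation}\label{fiber}
\Hom(T_r,F)\longrightarrow LF\longrightarrow L_rF.
\end{equation}
Each $T_r(U)$ is equivalent to a wedge of $r$-spheres, and in particular is
$(r-1)$-connected.

By a \emph{$k$-cell} of a pointed diagram we mean a copy of
$D^k_+\wedge\Hom(V,-)_+$, for some $V\in\PP[m]$, attached along its boundary. The
faces of the simplex give $\Delta_+$ one cell of dimension $|V|-1$ for each $V$.
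Hence the cells of $(\Delta_{\le r})_+$ have dimension at most $r-1$, and the
cells of $T_r$ have dimension at most $m$.

\begin{lemma}\label{null}
Let $A,B\colon\PP[m]\to\Sp$. Suppose that $A$ is built from $\ast$ by attaching
finitely many cells of dimension at most $k$, and that every $B(U)$ is
$k$-connected. Then every map $A\to B$ is null.
\end{lemma}

\begin{proof}
The obstruction to extending a nullhomotopy over an $i$-cell indexed by $V$ lies
in $\pi_iB(V)$, which is trivial for $i\le k$.
\end{proof}

For reduced diagrams this gives a supply of classes of high filtration. The last
part of the next statement is a form of the Whitehead product pairing of
Bousfield and Kan \cite{BK}.

\begin{proposition}\label{filtration}
Let $F\colon\PP[m]\to\Sp$ be reduced, and let $v,w$ be homotopy classes of $LF$ of
degrees at least two.
\begin{enumerate}
\item The class $w$ has filtration $\ge 1$. If it has filtration $\ge m+1$, it is
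zero.
\item If the image of $w$ in $H_*(LF;\Q)$ vanishes, then a nonzero multiple of
$w$ has filtration $\ge 2$.
\item If $v$ has filtration $\ge r$ and $w$ has filtration $\ge s$, then $[v,w]$
has filtration $\ge r+s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $L_1F\simeq\ast$ and $L_{m+1}F=LF$. For (2), note that
$L_2F\simeq\prod_{|U|=2}\Omega F(U)$ is a loop space. Its rational Hurewicz map
is injective by the Cartan--Serre theorem, so the image of $w$ in $\pi_*L_2F$ has
finite order.

For (3), replace $\Omega F$ by a diagram $G$ of topological groups. Then
$\Omega LF$ is the group $\Hom(\Delta_+,G)$ under pointwise multiplication. Let
$v$ and $w$ have degrees $a+1$ and $b+1$. By \eqref{fiber}, their adjoints are
represented by maps $S^a\wedge T_r\to G$ and $S^b\wedge T_s\to G$. The adjoint of
$[v,w]$ is, up to sign, the Samelson product of these, which is the composite
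\[ S^a\wedge S^b\wedge\Delta_+\longrightarrow
S^a\wedge T_r\wedge S^b\wedge T_s\longrightarrow G\wedge G\longrightarrow G. \]
The first map is induced by the diagonal $\Delta_+\to T_r\wedge T_s$, and the last
is the commutator. The diagram $T_r\wedge T_s$ is pointwise $(r+s-1)$-connected.
By Lemma~\ref{null}, the diagonal is therefore null on $(\Delta_{\le r+s})_+$, and
$[v,w]$ maps to zero in $L_{r+s}F$.
\end{proof}

\begin{example}\label{universal}
Let $U\mapsto X*U$, for $U\subset[m]$, be the cube obtained by pushing out $m+1$
copies of $X\to\ast$. Its restriction to $\PP[m]$ is reduced. The cube is a left
Kan extension from the subsets with $|U|\le 1$, so every map from $X$ to the limit
of a reduced diagram on $\PP[m]$ factors through
\begin{equation}\label{unit} X\longrightarrow\holim_{U\in\PP[m]}X*U. \end{equation}
Hence $\scocat X\le m$ if and only if \eqref{unit} has a retraction. The target is
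the partial totalization of the introduction, by the cofinality statement recalled
in \cite[\S 4]{MS}.
\end{example}

\section{Obstruction theory at an odd prime}

Fix an odd prime $p$. We now study what happens to a class of filtration $\ge r$
when it is composed with a $p$-torsion element in the homotopy of a sphere. Let
$P_n\colon\Sp\to\Sp$ be the $n$th Goodwillie approximation to the identity
functor, with its natural map $\eta\colon Z\to P_nZ$. We quote three results.

\begin{enumerate}
\item[(A)] If $Z$ is $k$-connected with $k\ge 1$, then $\eta\colon Z\to P_nZ$ is
$((n+1)k+1)$-connected. This is Goodwillie's estimate, which follows from the
higher Blakers--Massey theorem \cite[\S\S 2, 4]{G2}, \cite[\S 1]{G3}.
\item[(B)] If $c\ge 3$ is odd, then
$P_{p-1}S^c\to P_1S^c=\Omega^\infty\Sigma^\infty S^c$ is a $p$-local equivalence.
Indeed, Arone and Mahowald \cite[\S 3]{AM} show that the $n$th layer of the tower
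at an odd sphere is $p$-locally trivial unless $n$ is a power of $p$.
\item[(C)] If $c$ is odd and $3\le c\le 2p-3$, then there is a stably trivial
element
\[ \delta=\delta_{c,p}\in\pi_{p(c+1)-3}(S^c) \]
of order $p$. Indeed, for $2\le i\le p-1$, the $p$-primary part of the stem
$2i(p-1)-2$ on $S^{2k+1}$ is $\Z/p$ if $1\le k<i$ and is zero if $k\ge i$
\cite[Theorem 13.4]{Toda}. Take $c=2k+1$ and $i=k+1$.
\end{enumerate}

Although $\delta$ is stably trivial, it does not follow formally that its smash
product with a diagram of spheres is null, since the nullhomotopies must be
coherent. The next result supplies the coherence.

\begin{proposition}\label{smash}
Let $c$ and $\delta$ be as in \textup{(C)}, and put $j=p(c+1)-3$. Let $r\ge 1$ and
$e\ge 0$, and suppose that
\begin{equation}\label{range} m\le p(r+e-2)+3-e. \end{equation}
Then the map
\[ \delta\wedge 1\colon S^j\wedge\Sigma^eT_r\longrightarrow S^c\wedge\Sigma^eT_r \]
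of diagrams on $\PP[m]$ is null.
\end{proposition}

\begin{proof}
Write $P=P_{p-1}$ and $K=\Sigma^eT_r$. Since $P(\ast)\simeq\ast$, there is an
assembly map $P(Z)\wedge Y\to P(Z\wedge Y)$, natural in $Z$ and $Y$ and compatible
with $\eta$. The composite of $\delta\wedge 1$ with
$\eta\colon S^c\wedge K\to P(S^c\wedge K)$ therefore agrees, as a map of diagrams,
with
\[ S^j\wedge K\xrightarrow{\ (\eta\delta)\wedge 1\ }P(S^c)\wedge K
\longrightarrow P(S^c\wedge K). \]
The class $\delta$ has order $p$ and is stably trivial, so $\eta\delta$ is null by
(B). Thus the composite is null as a map of diagrams, and $\delta\wedge 1$ lifts
to the diagram
\[ \Phi=\mathrm{fib}\bigl(S^c\wedge K\to P(S^c\wedge K)\bigr). \]

The values of $S^c\wedge K$ are $(c+e+r-1)$-connected. By (A), the values of
$\Phi$ are $p(c+e+r-1)$-connected. On the other hand, the cells of $S^j\wedge K$
have dimension at most $j+e+m$. By Lemma~\ref{null}, the lift is null provided
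\[ p(c+1)-3+e+m\le p(c+e+r-1), \]
and this inequality is \eqref{range}.
\end{proof}

\begin{corollary}\label{compose}
Let $F\colon\PP[m]\to\Sp$ be any diagram, let $c$ and $\delta$ be as in
\textup{(C)}, and let $w\in\pi_{c+e}(LF)$ have filtration $\ge r$. If
\eqref{range} holds, then $w\circ\Sigma^e\delta=0$.
\end{corollary}

\begin{proof}
By \eqref{fiber}, the class $w$ is represented by a map
$S^c\wedge\Sigma^eT_r\to F$. Its composite with $\delta\wedge 1$ represents
$w\circ\Sigma^e\delta$.
\end{proof}

\begin{remark}
Mathew and Stojanoska show that $T_r$ is a $(2r-m)$-fold suspension
\cite[\S 4]{MS}. Since $\Sigma^2\delta=0$, this already gives
Corollary~\ref{compose} for $e=0$ and $m\le 2r-2$. What matters below is that the
range \eqref{range} grows with $p$ as soon as $r+e\ge 3$.
\end{remark}

\section{Specialization to finite complexes}

Here we prove Theorems~\ref{finite} and~\ref{main}. To apply
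Corollary~\ref{compose}, we need to know that the composites
$w\circ\Sigma^e\delta$ are nonzero. This rests on two theorems about a simply
connected finite complex $X$.

\begin{enumerate}
\item[(D)] The sum of the solvable ideals of the Lie algebra
$\pi_*(\Omega X)\otimes\Q$ is finite-dimensional \cite{FHJLT}. In particular, if
this Lie algebra is nilpotent, then it is finite-dimensional.
\item[(E)] If $\pi_*X\otimes\Q$ is finite-dimensional and nonzero, then for almost
all primes $p$ the space $\Omega X$ is $p$-locally equivalent to a finite product
of odd spheres and loop spaces of odd spheres \cite[Theorem 1]{MW}.
\end{enumerate}

\begin{lemma}\label{detect}
Let $X$ be a simply connected finite complex with $\pi_*X\otimes\Q$
finite-dimensional. Let $w\in\pi_dX$ have infinite order, where $d\ge 3$, and
write $d=c+e$ with $c$ odd and $e\in\{0,1\}$. Then
$w\circ\Sigma^e\delta_{c,p}\ne 0$ for almost all primes $p$.
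\end{lemma}

\begin{proof}
The group $\pi_dX$ is finitely generated. After discarding finitely many primes,
we may assume that $c\le 2p-3$, that (E) applies, that $\pi_d(X)_{(p)}$ is
torsion-free, and that $w$ is not divisible by $p$ in it. Localize at $p$, and let
$w'\colon S^{d-1}\to\Omega X$ be adjoint to $w$.

Let $Y$ be one of the factors in (E). Then $\pi_{d-1}Y$ is a summand of $\pi_dX$,
so it is torsion-free. The homotopy groups of an odd sphere above the bottom one
are finite. Hence $\pi_{d-1}Y$ is $\Z_{(p)}$ if the bottom cell of $Y$ has
dimension $d-1$, and is zero otherwise. Since $w$ is not divisible by $p$, there
is a factor $Y$ of the first kind whose projection $\rho\colon\Omega X\to Y$ takes
$w'$ to a generator.

If $d$ is even, then $Y=S^c$ and $\rho w'$ is an equivalence. So $w'\circ\delta$
is nonzero, and it is the adjoint of $w\circ\Sigma\delta$.

If $d$ is odd, then $Y=\Omega S^d$. The self-map $\rho\circ\Omega w$ of
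$\Omega S^d$ acts on the bottom cohomology group by a unit $\lambda$. The
cohomology of $\Omega S^d$ is torsion-free and is rationally polynomial on the
bottom class, so the map acts by $\lambda^i$ in degree $i(d-1)$. It is thus an
equivalence. Hence $w\colon S^d\to X$ is injective on $p$-local homotopy groups,
and $w\circ\delta\ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that $X$ is a retract of $LF$, where $F\colon\PP[m]\to\Sp$ is reduced. We
regard $\pi_*X$ as a subgroup of $\pi_*LF$. By Proposition~\ref{filtration},
Whitehead products of length $m+1$ vanish in $X$. So $\pi_*X\otimes\Q$ is
finite-dimensional by (D).

Let $w\in\pi_{c+e}X$ have infinite order and filtration $\ge r$, where $c\ge 3$ is
odd and $e\in\{0,1\}$. By Lemma~\ref{detect} and Corollary~\ref{compose},
\begin{equation}\label{bound}
m>p(r+e-2)+3-e\qquad\text{for almost all primes }p.
\end{equation}
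This forces $r+e\le 2$.

Now take a nonzero homogeneous element of $\mathfrak{k}$. Its degree is at least
three, by the Hurewicz theorem. By Proposition~\ref{filtration}(2), a nonzero
multiple of it is represented by a class $w\in\pi_*X$ of filtration $\ge 2$. Hence
$e=0$, that is, $w$ has odd degree. Moreover \eqref{bound} gives $m>3$, which
proves (2).

For any $v\in\pi_*X$, the product $[v,w]$ has filtration $\ge 3$ by
Proposition~\ref{filtration}(3). It therefore has finite order. Since Whitehead
products lie in $\mathfrak{k}$, this proves (1).
\end{proof}

It remains to find finite complexes of finite inductive cocategory with long
Whitehead products. For $n\ge 1$, let $N_n$ be the rational space with minimal
Sullivan model
\begin{equation}\label{filiform}
\Lambda(x,z_1,\dots,z_n),\qquad |x|=3,\quad |z_k|=2k+1,\quad
dx=dz_1=0,\quad dz_{k+1}=xz_k.
\end{equation}
Up to the signs of the generators, this is the cochain algebra of the graded Lie
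algebra $\mathfrak{m}_n$ with basis $\xi,e_1,\dots,e_n$, where $|\xi|=2$ and
$|e_k|=2k$, and the only nonzero brackets of basis elements are given by
$[\xi,e_k]=e_{k+1}$ for $k<n$. Thus $\pi_*\Omega N_n=\mathfrak{m}_n$, and $N_n$
has a nonzero Whitehead product of length $n$. We refer to \cite{FHT} for Sullivan
and Quillen models.

\begin{proof}[Proof of Theorem~\ref{main}]
We construct closed $2$-connected smooth manifolds $M_k$, for $k\ge 1$, such that
$\cocat M_k\le k$ and $M_k$ is rationally the product of $N_k$ with some odd
spheres. Start with the Lie group $M_1=S^3\times S^3$.

Given $M_k$, consider the class $xz_k\in H^{2k+4}(M_k;\Q)$. The Chern character is
a rational isomorphism, so there is a complex vector bundle on $M_k$, of some rank
$N\ge k+2$, whose reduced Chern character is a nonzero multiple of $xz_k$. Its
structure group reduces to $SU(N)$ because $M_k$ is $2$-connected. Let $M_{k+1}$
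be the total space of the associated smooth principal $SU(N)$-bundle. It is
$2$-connected, and it is the fiber of a map $M_k\to BSU(N)$, so
$\cocat M_{k+1}\le k+1$.

We have $H^*(BSU(N);\Q)=\Q[\mathrm{ch}_2,\dots,\mathrm{ch}_N]$. A Sullivan model of
$M_{k+1}$ is therefore obtained from that of $M_k$ by adjoining generators of
degrees $3,5,\dots,2N-1$. After rescaling, the one of degree $2k+3$ has
differential $xz_k$, and the others are cocycles. This completes the induction.

The manifold $M_n$ has a rationally nonzero Whitehead product of length $n$, so
$\cocat M_n\ge n$ by \cite{Ganea}. If $n\ge 3$, then $\scocat M_n=\infty$ by
Theorem~\ref{finite}(1).
\end{proof}

\section{Applications and extensions}

\subsection{Principal bundles}
By definition, passing to the fiber of a map raises the inductive cocategory by at
most one. Symmetric cocategory satisfies no inequality of this kind.

\begin{corollary}
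There is a principal $SU(N)$-bundle of closed simply connected manifolds whose base
has finite symmetric cocategory and whose total space does not.
\end{corollary}

\begin{proof}
We have $\scocat M_1=1$ and $\scocat M_3=\infty$, so one of $M_2\to M_1$ and
$M_3\to M_2$ has this property.
\end{proof}

The two invariants also differ on familiar homogeneous spaces.

\begin{corollary}
Let $G$ be a compact, connected, nonabelian Lie group with maximal torus $T$. Then
$\cocat G/T=2$ and $\scocat G/T\ge 4$.
\end{corollary}

\begin{proof}
The space $G/T$ is the fiber of $BT\to BG$, and $BT$ is a loop space. It is simply
connected, and its reduced rational cohomology is nonzero and lies in even degrees.
So it is not an $H$-space, and Theorem~\ref{finite}(2) applies.
\end{proof}

\subsection{Mapping spaces}
Spaces of cocategory at most one are the retracts of the spaces $\Map_*(S^1,W)$.
One might hope to describe the spaces of finite cocategory in the same way, with
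$S^1$ replaced by spaces of finite category. For Ganea's invariant this is
impossible.

\begin{corollary}
Let $K$ be a connected complex of finite Lusternik--Schnirelmann category, and let
$W$ be any pointed space. Then $M_3$ is not a retract of $\Map_*(K,W)$, pointed at
the constant map.
\end{corollary}

\begin{proof}
For some $m\ge 1$, the space $K$ is a pointed retract of its $m$th Ganea space.
The latter is the colimit over $\PP[m]^{\mathrm{op}}$ of the diagram sending $U$
to the $|U|$-fold fiber product $\ast\times_K\dots\times_K\ast$. Mapping this
diagram into $W$ gives a reduced diagram, so $\scocat\Map_*(K,W)\le m$.
\end{proof}

\subsection{Rational spaces}
We use Quillen's equivalence \cite{Quillen} between simply connected rational
spaces and differential graded Lie algebras over $\Q$ concentrated in positive
degrees. If $X$ is simply connected and rational, then so are the spaces $X*U$. So
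is their limit, since \eqref{unit} is $(m+2)$-connected by the higher
Blakers--Massey theorem. By Example~\ref{universal}, we may therefore compute
$\scocat X$ using limits in the $\infty$-category of simply connected rational
spaces.

\begin{proof}[Proof of Theorem~\ref{rational}(1)]
We first show that the limit of a reduced diagram on $\PP[m]$ has a model that is
nilpotent of class at most $m$. Model the diagram by a strict diagram
$\mathfrak{l}$ of differential graded Lie algebras. The singletons are minimal in
$\PP[m]$, so we may replace the acyclic values of $\mathfrak{l}$ on them by zero.

We use the Thom--Whitney construction \cite{Navarro}. Let $\TW^s$ be the space of
families of polynomial forms
\[ \omega_U\in\Omega^s(\Delta^U)\otimes\mathfrak{l}(U),\qquad U\in\PP[m], \]
such that $\omega_U|_{\Delta^V}$ is the image of $\omega_V$ whenever $V\subset U$.
Then $\TW=\bigoplus_{s=0}^m\TW^s$ is a differential graded Lie algebra that computes
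the homotopy limit of $\mathfrak{l}$, and $[\TW^s,\TW^t]\subset\TW^{s+t}$. Since
forms extend from the boundary of a simplex, $\TW^s$ has a finite filtration with
quotients $\Omega^s(\Delta^U,\partial\Delta^U)\otimes\mathfrak{l}(U)$. It is thus an
exact functor of the underlying diagram of vector spaces.

For any diagram of vector spaces that vanishes on singletons, the de Rham
differential $d\colon\TW^0\to\TW^1$ is injective, because a constant function that
vanishes at the vertices is zero. Apply this both to $\mathfrak{l}$ and to its
homology. By exactness, $d$ is an injection of complexes for the internal
differential, and it is also injective on homology. As we are over a field, its
image has a complementary subcomplex $C\subset\TW^1$. Put
\[ \mathfrak{n}=C\oplus\TW^2\oplus\dots\oplus\TW^m. \]
This is a differential graded Lie subalgebra of $\TW$, nilpotent of class at most
$m$. The complex $\TW/\mathfrak{n}$ is, up to a shift, the cone of the isomorphism
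$\TW^0\to\TW^1/C$, so $\mathfrak{n}\to\TW$ is a quasi-isomorphism. The subalgebra
$\tau_{\ge 1}\mathfrak{n}$ is the required model.

Conversely, let $\mathfrak{n}$ be nilpotent of class at most $m$. For a cofibrant
Lie algebra $\mathfrak{g}$, let $Q(\mathfrak{g})$ be its quotient by the brackets
of length $m+1$. The functor $Q$ has a finite filtration whose quotients are
natural summands of $(\mathfrak{g}/[\mathfrak{g},\mathfrak{g}])^{\otimes k}$ for
$k\le m$. It is therefore $m$-excisive \cite[\S 3]{G2}. Applying it to the cube of
Example~\ref{universal}, we find that $Q(\mathfrak{g})$ is the limit of a reduced
diagram on $\PP[m]$. A cofibrant replacement $\mathfrak{g}\to\mathfrak{n}$ factors
through $Q(\mathfrak{g})$, so $\mathfrak{n}$ is a homotopy retract of this limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}(2)]
In the model \eqref{filiform} of $N_{n-1}$, the cocycle $xz_{n-1}$ has square zero.
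It thus defines a map $N_{n-1}\to S^{2n+2}_\Q$. Let $X_n$ be its fiber, which has
minimal model
\[ \Lambda(x,z_1,\dots,z_n,u),\qquad dz_{k+1}=xz_k,\quad du=xz_{n-1}z_n. \]
The space $N_1$ is a loop space, and $N_{k+1}$ is the fiber of a map out of $N_k$.
Hence $\cocat X_n\le n$. Equality holds because $X_n$ has a nonzero Whitehead
product of length $n$.

Suppose that $\scocat X_n\le 2n-2$. Let $\mathfrak{f}$ be the free nilpotent Lie
algebra of class $2n-2$ on generators $\xi,e_1$ of degree two, with zero
differential, and let $B$ be the corresponding rational space. By part (1), $X_n$
is a retract of a space with a model $\mathfrak{n}$ that is nilpotent of class at
most $2n-2$. Represent the basis of $\pi_3X_n$ dual to $x,z_1$ by cycles of
$\mathfrak{n}$. These determine a map $\mathfrak{f}\to\mathfrak{n}$, and hence a
map $B\to X_n$.

The composite $B\to X_n\to N_n$ agrees on $\pi_3$ with the map $q$ induced by the
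quotient map $\mathfrak{f}\to\mathfrak{m}_n$. Now $(S^3\vee S^3)_\Q\to B$ is
$(4n-1)$-connected, the homotopy of $N_n$ vanishes above degree $2n+1$, and
$2n+1<4n-1$. So the two maps are homotopic. The class $xz_{n-1}z_n$ is exact on
$X_n$, and it follows that $q^*(xz_{n-1}z_n)=0$ in $H^*(B)=H^*(\mathfrak{f})$.

We contradict this with a Chevalley--Eilenberg cycle. Define
$e_{i+1}=[\xi,e_i]$ in $\mathfrak{f}$, and put
\[ \gamma=\sum_{i=1}^{n-1}(-1)^i\,\xi\wedge e_i\wedge e_{2n-1-i},
\qquad t_i=e_i\wedge e_{2n-i}. \]
The brackets $[e_i,e_{2n-1-i}]$ have length $2n-1$, so they vanish. Up to an
overall sign, the boundary of $\gamma$ is therefore
\[ \sum_{i=1}^{n-1}(-1)^i(t_{i+1}+t_i)=-t_1+(-1)^{n-1}t_n. \]
This is zero, since $e_{2n-1}=0$ and $e_n\wedge e_n=0$. Under
$\mathfrak{f}\to\mathfrak{m}_n$ only the last term of $\gamma$ survives. Thus
$q^*(xz_{n-1}z_n)$ takes the value $\pm1$ on the cycle $\gamma$, which is the
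desired contradiction.
\end{proof}

\end{document}
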